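\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\esc}{\rightsquigarrow}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal Local Certification of Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proof labeling scheme lets the vertices of a network verify a global property by
reading short, untrusted labels held by their neighbors. We study such schemes for
$k$-vertex-connectivity. Labels of logarithmic length were known for $k\le 3$. For
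general $k$, the best bound known to us is $\widetilde O_k(\sqrt n)$ bits, and it
assumes the independent spanning trees conjecture.

We show that the optimal label length is $\Theta(\log n)$ for every fixed $k\ge2$.
Our upper bound is $O(k^2\log n)$ bits. It is unconditional and also holds for
directed graphs. The construction uses sets resembling the analog sets that Parter and
Petruschka [DISC 2022] use in their dual failure connectivity labels. We arrange
analogs in a halving hierarchy, reach them by paths of low congestion, and certify
each level of the hierarchy without using any identifiers.
\end{abstract}

\tableofcontents

\section{Introduction}

A network is $k$-vertex-connected if it survives every failure of fewer than $k$
vertices. Many fault-tolerant protocols assume this guarantee, so one would like the
network to be able to check it cheaply. The standard framework for such checks is
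\emph{local certification}, or \emph{proof labeling schemes}, introduced by Korman,
Kutten and Peleg \cite{KKP10}. A prover gives each vertex a label, and each vertex
accepts or rejects after looking only at its neighbors. If the graph has the
property, some labeling must be accepted by all vertices. If it does not, every
labeling must be rejected by some vertex. The goal is to keep the labels short.

Certifying $k$ disjoint paths between \emph{one} pair of vertices is easy
\cite{KKP10,GS16}. Global connectivity is harder, as it involves all pairs at once.
Bousquet, Feuilloley and Pierron \cite{BFP24} gave $O(\log n)$-bit labels for $k=2$
and $k=3$. Recently, Chang, Lee and Tsai \cite{CLT26} took up the case of general
$k$. For \emph{edge} connectivity they obtain $O_k(\log n)$ bits. For \emph{vertex}
connectivity they obtain $\widetilde O_k(\sqrt n)$ bits, assuming a conjecture of
Itai and Zehavi. Their lower bounds for vertex connectivity are $\Omega_k(\log n)$
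for $k\ge3$ and $\Omega(\log\log^* n)$ for $k=2$.\footnote{The bounds of
\cite{BFP24,CLT26} are quoted from memory. None of our proofs depends on them.}
This leaves an exponential gap, and raises the question:
\begin{quote}
\emph{Can $k$-vertex-connectivity be certified with $O(\log n)$-bit labels, for
every constant $k$?}
\end{quote}

\paragraph{Structural Certificates: Ears and Independent Trees.}
The schemes for small $k$ encode ear decompositions, which are specific to low
connectivity. The natural replacement is a family of $k$ \emph{independent} spanning
trees, in which the $k$ root paths of every vertex are internally disjoint. Itai and
Zehavi conjectured that every $k$-connected graph has such a family \cite{ZI89}.
This is a theorem for $k\le4$ \cite{CLY06}, while the directed version is false for
$k\ge 3$ \cite{Huc95}. Even when the trees exist, their independence is itself a
global property that has to be certified. Our scheme does not use them.

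\paragraph{Certification vs.\ Fault-Tolerant Labels.}
A fault-tolerant connectivity labeling decides whether $u$ and $v$ are connected in
$G\setminus F$, given trusted labels of $u$, $v$ and $F$. Parter and Petruschka
\cite{PP22} gave polylogarithmic labels for two vertex failures, and later work
handles more failures \cite{PPP24,LPS25}. Certification differs in two ways: the
labels may lie, and all sets $F$ must be excluded together. Still, part of our
scheme resembles a device from \cite{PP22}. There, a vertex keeps an \emph{analog set} of
two vertices to which it has suitable paths, so that one of them can stand in for it
whichever the remaining fault is. A halving argument, the heavy-light decomposition,
ensures that only $O(\log n)$ such sets are needed per vertex. Our scheme has
similar features, using $k$ analogs and a different halving structure.

\paragraph{Additional Related Work.}
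Testing connectivity by fans into previously handled vertices goes back to Even
\cite{Eve75}. Chuzhoy and Khanna \cite{CK08} used fans between terminals that share
edges sparingly for network design in undirected graphs. Hierarchies in which
overloaded vertices become the terminals of the next level appear in the oracles of
Duan and Pettie \cite{DP20}. For \emph{computing} small vertex cuts distributively,
see \cite{JM23}.

\subsection{Our Contribution}

We answer the question affirmatively and prove a matching lower bound. Most of the
work concerns a rooted form of the problem. Here a set $A$ of vertices is marked,
and the property, written $V\esc A$, is that after any $k-1$ or fewer failures every
surviving vertex can reach a surviving vertex of $A$.

\paragraph{Warm-Up: Polylogarithmic Labels.}
In Section~\ref{sec:warm} we show that any set of vertices has analogs in a set that
is smaller by a constant factor, reached by paths of congestion $O(k\log k)$.
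Writing these paths down already gives an exponential improvement.

\begin{theorem}[Warm-Up]\label{thm:warm}
The property $V\esc A$ has a proof labeling scheme with labels of
$O(k\log k\cdot\log^2 n)$ bits.
\end{theorem}

\paragraph{Logarithmic Labels.}
The extra logarithm comes from storing identifiers on each of $O(\log n)$ levels.
In Section~\ref{sec:main} we certify a level with a number of bits that depends only
on $k$. This yields our main results.

\begin{theorem}[Rooted Connectivity]\label{thm:rooted}
The property $V\esc A$ has a proof labeling scheme with labels of
$O(k\log^2k\cdot\log n)$ bits.
\end{theorem}

\begin{theorem}[$k$-Vertex-Connectivity]\label{thm:main}
For every $k\ge2$, $k$-vertex-connectivity of directed or undirected graphs has a
proof labeling scheme with labels of $O(k^2\log n)$ bits. For undirected graphs,
$O(k\log^2k\cdot\log n+k^2\log k)$ bits suffice.
\end{theorem}

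\paragraph{A Matching Lower Bound.}
Finally, Section~\ref{sec:lower} gives a short determinant argument that covers
every $k\geq 2$, including $k=2$.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $k\ge2$ and $n\ge3k$, with $n-k$ odd. Every proof labeling scheme for
$k$-vertex-connectivity uses labels of $\frac16\log_2 n-O(1)$ bits on some
undirected $n$-vertex graph. This holds even if $n$ is known and the identifiers
are $1,\dots,n$.
\end{theorem}

The optimal length is thus $\Theta(\log n)$ for each fixed $k\ge2$. We do not
determine the optimal dependence on $k$. Also, our verifiers are deterministic and
run in polynomial time, but our labels are obtained from a fixed point theorem, and
we do not claim a polynomial-time algorithm for computing them.

\subsection{Preliminaries}

Let $G=(V,E)$ be an $n$-vertex directed graph that is connected when directions are
ignored. An undirected graph is identified with the digraph containing both
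orientations of each edge. Vertices have distinct $O(\log n)$-bit identifiers and
know $k\ge2$, but not $n$. The \emph{view} of a vertex consists of its own
identifier and label, the identifiers and labels of its neighbors, and the
directions of its incident arcs. In the rooted problem, it also knows whether it is
in $A$.

A \emph{fault set} is a set $F\subseteq V$ with $|F|<k$. The graph is
\emph{$k$-connected} if $n>k$ and $G\setminus F$ is strongly connected for every
fault set $F$. The \emph{inner} vertices of a path are those other than its first
and last.

\paragraph{Escapes and Fans.}
\begin{definition}
For $R,B\subseteq V$, we write $R\esc B$ if for every fault set $F$, every vertex
of $R\setminus F$ has a path, possibly of length zero, to $B\setminus F$ in
$G\setminus F$.
\end{definition}
This relation is transitive. A \emph{fan} from $t\notin B$ to $B$ is a family of $k$
paths from $t$ to $B$ that pairwise share only $t$. Their last vertices are the
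\emph{analogs} of $t$. By Menger's theorem, such a fan exists iff $\{t\}\esc B$.
The following sparsification is standard.

\begin{lemma}\label{lem:sparse}
If $V\esc A$ in $G$, then $V\esc A$ in a spanning subgraph $H\subseteq G$ with all
out-degrees at most $k$.
\end{lemma}
\begin{proof}
Process the vertices one at a time. If $v\in A$, delete all arcs leaving $v$.
Otherwise, take a fan from $v$ to $A$ in the current graph, and delete the arcs
leaving $v$ that it does not use. Consider a path to $A$ that avoided a fault set
$F$ before this step. If it misses $v$, it survives. Otherwise, follow it until $v$,
and then stop (if $v\in A$) or continue on a path of the fan that avoids $F$.
\end{proof}

\paragraph{Tokens.}
We describe paths by placing \emph{tokens} on arcs. A token has a \emph{name}, may
have further fields, and is marked either \emph{initial} or \emph{forwarded}. It is
stored in the label of the tail of its arc together with a pointer to the head, so
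both endpoints see it. The tail always checks that its pointers refer to
out-neighbors. We say that the head \emph{receives} the token.

Fix a name, and suppose that some vertices are designated \emph{absorbing}. The
\emph{walk} of an initial token starts by traversing its arc. Whenever it enters a
non-absorbing vertex that forwards a token of the same name, it traverses the arc of
that token. Otherwise it ends. As in \cite{GS16}, no distance counters are needed
to rule out cycles.

\begin{observation}\label{obs:walk}
Suppose each non-absorbing vertex receives at most one token, and forwards at most
one token, of the given name. Then the walks of the initial tokens of this name
enter each non-absorbing vertex at most once in total. In particular, they are
finite.
\end{observation}
\begin{proof}
Two entries to a non-absorbing vertex use the same token. If it is initial, both are
the first step of the same walk, so they coincide. If it is forwarded, its tail is a
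non-absorbing vertex that was entered one step earlier in both cases. Induction on
the number of steps finishes the proof.
\end{proof}

\section{Warm-Up: Polylogarithmic Labels}\label{sec:warm}

We build sets $V=R_0,R_1,\dots,R_\ell=A$ with $R_i\esc R_{i+1}$ and
$\ell=O(\log n)$. The sets need not be nested, which lets us put a vertex that
carries many paths into the next set and end the paths there. The difficulty is that
ending paths at one vertex changes the load on others. We resolve this circularity
by a fixed point, in the spirit of fractional kernels \cite{AH98}. Set
\[
\lambda=\ln(16k),\qquad c=\lceil 48k\lambda\rceil=O(k\log k).
\]

\begin{lemma}[Hub Lemma]\label{lem:hub}
Suppose $V\esc A$. Let $R\subseteq V$ and $r=|R\setminus A|$. There is a set
$X\supseteq A$ with $|X\setminus A|\le r/8$, and a fan from each $t\in R\setminus X$
to $X$, such that among the paths of all these fans,
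\begin{enumerate}[(i)]
\item no path has an inner vertex in $X$, and
\item each vertex is inner on at most $c$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a fan to $A$ from each $t\in R\setminus A$, and delete the first vertex of each
of its paths. This gives a multiset $\mathcal Q$ of $kr$ nonempty paths ending in
$A$. Let $\clip(z)=\min\{1,\max\{0,z\}\}$. For a vector of \emph{masses}
$x\in[0,1]^V$, a path $Q\in\mathcal Q$ and a vertex $y\in Q$, let $\sigma_Q(y)$ be
the total mass of the vertices strictly before $y$ on $Q$. Define the \emph{load}
\[
L_y(x)=\sum_{Q\in\mathcal Q:\ y\in Q}\clip\bigl(2-\sigma_Q(y)\bigr).
\]
The map $x\mapsto\bigl(\clip(x_y+L_y(x)-c)\bigr)_{y\in V}$ is a continuous map of
$[0,1]^V$ to itself. By Brouwer's theorem it has a fixed point $x$. At this point,
\begin{equation}\label{eq:fix}
x_y>0\ \Longrightarrow\ L_y(x)\ge c,
\qquad\qquad
x_y<1\ \Longrightarrow\ L_y(x)\le c .
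\end{equation}
The vertices of $Q$ with $\sigma_Q(y)<2$ form a prefix of mass less than $3$. Hence
\begin{equation}\label{eq:mass}
c\sum_y x_y\ \le\ \sum_y x_yL_y(x)
\ =\ \sum_{Q\in\mathcal Q}\sum_{y\in Q}x_y\clip\bigl(2-\sigma_Q(y)\bigr)\ \le\ 3kr .
\end{equation}

Let $Q^\circ$ be the shortest prefix of $Q$ of mass at least $1$, or all of $Q$ if
there is none. Every $y\in Q^\circ$ has $\sigma_Q(y)<1$, so $Q$ contributes $1$ to
its load. By \eqref{eq:fix}, a vertex with $x_y<1$ lies on at most $c$ of these
prefixes.

Sample a set $Y$ by including each $y$ independently with probability
$\min\{1,\lambda x_y\}$. By \eqref{eq:mass}, $\mathbb E|Y|\le3\lambda kr/c\le r/16$.
A prefix $Q^\circ$ either ends in $A$ or has mass at least $1$, so it misses
$A\cup Y$ with probability at most $e^{-\lambda}=1/(16k)$. Call $t\in R\setminus A$
\emph{unlucky} if one of its $k$ prefixes misses $A\cup Y$. Let $X$ consist of $A$,
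$Y$ and the unlucky vertices. Then $\mathbb E|X\setminus A|\le r/8$, and we fix an
outcome that attains this bound.

For $t\in R\setminus X$, cut each path of its fan at the first vertex of $X$. The
result is a fan to $X$ satisfying (i). Each inner vertex $y$ of a cut path lies on
the corresponding prefix $Q^\circ$. It is not in $Y$, so $x_y<1$, which gives (ii).
\end{proof}

\paragraph{The Labels.}
Let $R_0=V$, and obtain $R_{i+1}$ by applying Lemma~\ref{lem:hub} to $R_i$. After
$\ell=O(\log n)$ levels we reach $R_\ell=A$. Each vertex stores $\ell$ and its
membership in each $R_i$. On level $i$, we place a token named $\ID(t)$ on every arc
of the fan of $t\in R_i\setminus R_{i+1}$. The tokens leaving $t$ are initial, and
the others are forwarded. A vertex stores at most $c+k$ tokens per level, each of
$O(\log n)$ bits.

\paragraph{The Verification Algorithm.}
Each vertex checks that it agrees with its neighbors on $\ell$, that it is in $R_0$,
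and that it is in $R_\ell$ only if it is in $A$. On level $i$, the vertices of
$R_{i+1}$ are absorbing. Each $t\in R_i\setminus R_{i+1}$ checks that it emits $k$
initial tokens named $\ID(t)$. Each vertex checks that it receives at most one token
of each name. A non-absorbing vertex also checks that it forwards exactly one token
for each name it receives, and no others.

The honest labels pass these tests. Conversely, if all tests pass, then by
Observation~\ref{obs:walk} the $k$ walks from $t$ share no vertex after their start,
and they all end in $R_{i+1}$. A fault set not containing $t$ misses one of them.
So $R_i\esc R_{i+1}$ for all $i$, and $V\esc A$. This proves Theorem~\ref{thm:warm}.

\section{Logarithmic Labels}\label{sec:main}

\subsection{Technical Overview}

We now have only $O(k\log^2k)$ bits per level. Identifiers played three roles in the
warm-up, and two of them are easy to replace. Pointers can be indices into the
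out-neighbor list of the subgraph from Lemma~\ref{lem:sparse}, which is stored just
once. That the analogs of a vertex are distinct can be shown by giving them distinct
colors from a small palette.

The third role is to tell fans apart, so that a vertex can notice when two paths of
the \emph{same} fan pass through it. Short names would do if each fan met few other
fans. But low congestion does not imply this, since a long path may cross
arbitrarily many others.

Our solution is to use the crossings as escape routes. We follow a path only until
it has met $m=\mathrm{poly}(k)$ paths, and call this prefix its \emph{trunk}. Trunks
meet few other trunks, so they can be given short names. If a trunk stops early, we
leave it along the paths that it met. There are many of these, and no vertex is
inner on more than $c$ of them, so $k-1$ faults cannot block them all. This argument
only counts routes, and so it does not matter to which fan a route belongs.

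Two issues remain. All the routes might end at the same hub, which might fail. We
therefore end a random sample of the routes earlier, at vertices that we add to the
next level. In addition, the prover must not pass off one route as many, or a cycle
as a route. For this, we divide the routes into classes called \emph{shades}, and
encode each shade as a flow.

\paragraph{Setting Up a Single Level.}
From now on, each vertex stores a list of at most $k$ identifiers, checks that they
belong to out-neighbors, and uses indices into this list as pointers. The honest
prover lists the arcs of the subgraph $H$ from Lemma~\ref{lem:sparse}, and carries
out the entire construction in $H$. Our goal is the following.

\begin{lemma}[Level Lemma]\label{lem:level}
There are local tests on labels that describe two sets $R,R'\subseteq V$, such that:
\begin{enumerate}[(a)]
\item If all vertices pass the tests, then $R\esc R'$ in $G$.
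\item If $V\esc A$ in $H$, then for each $R\subseteq V$ there are a set
$R'\supseteq A$ with $|R'\setminus A|\le|R\setminus A|/2$ and labels of
$O(k\log^2k)$ bits, not counting the neighbor lists, that describe $R,R'$ and pass
the tests.
\end{enumerate}
\end{lemma}

We use the following parameters, all polynomial in $k$:
\[
M=2ck,\qquad p=\frac1{32k},\qquad
w=\bigl\lceil 32kM\ln(16kM)\bigr\rceil,\qquad m=Mw .
\]

\subsection{Trunks, Segments and Shades}\label{sec:construct}

Let $r=|R\setminus A|$, and apply Lemma~\ref{lem:hub} to $R$ in $H$. We call the
vertices of $X$ \emph{hubs}. Let $\cP$ be the set of all paths in the resulting
fans, so $|\cP|\le kr$.

\paragraph{Trunks.}
For $P,Q\in\cP$, possibly equal, say that $Q$ \emph{meets} $P$ at $y$ if $y$ is inner
on both. The path $P$ is \emph{quiet} if fewer than $m$ paths meet it, and
\emph{busy} otherwise.

Let $P$ be busy. Order the paths that meet $P$ by the first vertex of $P$ at which
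they do so, breaking ties arbitrarily. Each of the first $m$ paths $Q$, with its
first meeting vertex $y$, defines a \emph{contact} $(P,Q,y)$. The \emph{trunk} of
$P$ is its prefix ending at the vertex of its last contact. The trunk of a quiet
path is the entire path. In both cases, the \emph{body} of the trunk is the set of
its vertices that are inner on $P$.

\begin{observation}\label{obs:trunk}
At most $m+c$ paths of $\cP$ have an inner vertex in the body of a given trunk.
\end{observation}
\begin{proof}
This is clear for a quiet path. For a busy one, such a path either defines a contact
or passes through the last vertex of the trunk.
\end{proof}

\paragraph{Segments.}
For each $Q\in\cP$, sort the contacts of the form $(\cdot,Q,y)$ by the position of
$y$ on $Q$. Cut the sorted list into consecutive groups of $m$ contacts, where the
last group may be smaller. The \emph{segment} of a group is the subpath of $Q$ from
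the vertex of its first contact to the vertex of its last contact. The latter vertex
is the \emph{tip} of the segment. Different groups count as different segments.

\begin{claim}\label{clm:seg}
There are at most $2kr$ segments, and each vertex lies on at most $2c$ of them. The
$m$ contacts of a busy path belong to $m$ different segments.
\end{claim}
\begin{proof}
There are at most $mkr$ contacts, hence at most $kr$ full groups, and each $Q$ has at
most one other group. A vertex $y$ is inner on at most $c$ paths $Q$. For each of
them there are at most $c\le m$ contacts $(\cdot,Q,y)$, so at most two segments of
$Q$ contain $y$. Finally, the contacts of a busy path involve distinct paths $Q$.
\end{proof}

\paragraph{Shades and Colors.}
We make the following choices independently. Each segment is \emph{shaded} with
probability $p$, in which case it gets a uniform \emph{shade} in $\{1,\dots,M\}$.
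Each hub gets a uniform \emph{color} in $\{1,\dots,8k^2\}$.

Split the ordered contacts of a busy path $P$ into $M$ consecutive blocks of size
$w$. Call $P$ \emph{fed} if, for every $j$, the $j$-th block contains a contact whose
segment has shade $j$. Call $t\in R\setminus X$ \emph{bad} if its fan has a busy
path that is not fed, or two quiet paths ending at hubs of the same color. Define
\[
R'=X\ \cup\ \{\text{tips of shaded segments}\}\ \cup\ \{\text{bad vertices}\}.
\]

\begin{claim}\label{clm:half}
For some choice of shades and colors, $|R'\setminus A|\le r/2$.
\end{claim}
\begin{proof}
The expected number of shaded segments is at most $2krp=r/16$. By
Claim~\ref{clm:seg}, the contacts of a busy path get their shades independently. So
it fails to be fed with probability at most $M(1-p/M)^w\le1/(16k)$. The $k$ analogs
of $t$ are distinct, so two of them share a color with probability at most
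$\binom k2/(8k^2)\le1/16$. Thus each $t$ is bad with probability at most $1/8$, and
$\mathbb E|R'\setminus A|\le r/8+r/16+r/8\le r/2$.
\end{proof}

Fix such a choice. We call the vertices of $R\setminus R'$ \emph{sources}. Two
sources \emph{conflict} if the bodies of some of their trunks intersect. By
Observation~\ref{obs:trunk}, each source conflicts with at most $k(m+c)$ others.
Greedily give the sources \emph{names} in $\{0,\dots,k(m+c)\}$ so that conflicting
sources have different names.

\subsection{The Labels of a Level}

\paragraph{Construction of the Labels.}
A token now has three fields $(\nu,a,j)$: a name, a \emph{type}
$a\in\{0,\dots,8k^2\}$, and a \emph{counter} $j\in\{0,\dots,M-1\}$. A vertex that
receives it may raise the counter, and writes the new value $j'$ in a \emph{record}
$(\nu,j')$. We then say that it \emph{collects} the shades $j+1,\dots,j'$.

Let $P$ be a path in the fan of a source with name $\nu$.
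\begin{itemize}
\item If $P$ is quiet, let $a$ be the color of its last vertex. Every arc of $P$
gets the token $(\nu,a,0)$, and every inner vertex gets the record $(\nu,0)$.
\item If $P$ is busy, then it is fed. Let $y_j$ be the vertex of a contact in block
$j$ whose segment has shade $j$. The vertices $y_1,\dots,y_M$ occur in this order on
the trunk, possibly with repetitions. For $v\in P$, let $j(v)$ be the number of
indices $j$ with $y_j$ at or before $v$. Every arc $(u,v)$ of $P$ up to $y_M$ gets
the token $(\nu,0,j(u))$, and its head gets the record $(\nu,j(v))$.
\end{itemize}
In both cases, the token on the first arc is initial and the others are forwarded.

For each shade $j$ we also define an integer flow $f_j$. For every segment of shade
$j$ and every contact in its group, send one unit along the segment from the vertex
of the contact to the tip. Algorithm~\ref{alg:level} assembles the label.

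\begin{algorithm}[ht]
\caption{The label of vertex $v$ for one level}\label{alg:level}
\textbf{store} whether $v\in R$, whether $v\in R'$, and whether $v$ is a hub\;
\lIf{$v$ is a hub}{\textbf{store} its color}
\textbf{store} the records of $v$, and the tokens on arcs leaving $v$\;
\textbf{store} the \emph{shade list} of $v$: the shades of the segments containing $v$\;
\For{each arc $e$ leaving $v$ and shade $j$ with $f_j(e)>0$}{
  \textbf{store} $j$, $f_j(e)$ and a pointer for $e$\;}
\end{algorithm}

A vertex has at most $c$ records and $c+k$ tokens. By Claim~\ref{clm:seg}, it has at
most $2c$ listed shades and $2c$ flow entries, and all flow values are at most $2cm$.
Each item takes $O(\log k)$ bits, so the label has $O(c\log k)=O(k\log^2k)$ bits.

\paragraph{The Verification Algorithm.}
Each vertex $v$ checks that all its fields lie in their ranges, with flow values
being nonnegative integers, and performs the following tests.
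\begin{enumerate}[(V1)]
\item If $v\in R\setminus R'$, then $v$ emits $k$ initial tokens. They have a common
name and counter $0$, and their nonzero types are pairwise distinct.
\item If $v$ is a hub, then $v\in R'$, and the type of every token it receives
equals its color.
\item If $v$ is not a hub, then for each name $\nu$ it receives at most one token,
forwards at most one token, and has at most one record. If it receives $(\nu,a,j)$,
then it has a record $(\nu,j')$ with $j\le j'\le M$, and it forwards $(\nu,a,j')$
unless $j'=M$.
\item The shade list of $v$ has at most $2c$ entries. It contains every shade that
$v$ collects, and every shade with positive flow on an arc entering or leaving $v$.
\item If $v\notin R'$, then for every shade $j$, the $f_j$-flow leaving $v$ is at
least the $f_j$-flow entering $v$. The inequality is strict if $v$ collects $j$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:level}(b)]
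The size of $R'$ and the label length were bounded above, so it remains to check the
tests. Test (V1) holds since sources are not bad. Test (V2) holds since hubs are
never inner vertices, and tokens of a busy path enter only inner vertices.

A non-hub receives a token only by lying in the body of the corresponding trunk.
Trunks of one source have disjoint bodies, as do trunks of different sources with the
same name. Together with the definition of the counters, this gives (V3).

A vertex that collects shade $j$ is the vertex of a contact whose segment has shade
$j$. In particular it lies on this segment. Since $f_j$ uses only segments of shade
$j$, (V4) follows from Claim~\ref{clm:seg}. Finally, a vertex $v\notin R'$ is not the
tip of a shaded segment. So no unit of flow ends at $v$, and if $v$ collects $j$ then
a unit of $f_j$ starts at $v$. This gives (V5).
\end{proof}

\paragraph{Soundness.}
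Now consider \emph{arbitrary} labels that pass the tests, and fix a fault set $F$.
Call a shade \emph{clean} if no vertex of $F$ lists it. By (V4), at most
$2c(k-1)<M$ shades are listed in $F$, so a clean shade exists.

\begin{claim}\label{clm:clean}
A vertex $y$ that collects a clean shade $j$ has a path to $R'\setminus F$ in
$G\setminus F$.
\end{claim}
\begin{proof}
Let $S$ be the set of vertices reachable from $y$ by arcs with positive $f_j$-flow.
By (V4), all vertices of $S$ list $j$, so $S\cap F=\emptyset$. Suppose
$S\cap R'=\emptyset$. Summing (V5) over $S$, with strict inequality at $y$, shows
that more $f_j$-flow leaves $S$ than enters it. But by the definition of $S$, no
flow leaves it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}(a)]
Let $t\in R\setminus F$. If $t\in R'$ there is nothing to prove. Otherwise, consider
the walks of the $k$ initial tokens of $t$, with the hubs as absorbing vertices. By
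(V3) and Observation~\ref{obs:walk}, the walks are finite and no two of them enter
the same non-hub. The type is constant along each walk, and colors are nonzero. So by
(V1) and (V2), no two of them enter the same hub either. As $|F|<k$ and $t\notin F$,
some walk $W$ avoids $F$.

\smallskip\noindent\textbf{Case 1: $W$ ends at a hub.}
This hub is in $R'\setminus F$ by (V2), and we are done.

\smallskip\noindent\textbf{Case 2: $W$ ends at a non-hub.}
By (V3), the counter has risen from $0$ to $M$ along $W$. Hence every shade is
collected by some vertex of $W$. Follow $W$ to a vertex that collects a clean shade,
and apply Claim~\ref{clm:clean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Suppose $V\esc A$. Starting from $R_0=V$, apply Lemma~\ref{lem:level}(b)
$\ell=\lfloor\log_2n\rfloor+1$ times, always in the same subgraph $H$. This ends with
$R_\ell=A$. Each vertex stores its neighbor list, $\ell$, and its $\ell$ level
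labels, with one membership bit for each $R_i$. The total is
$O(k\log n+\ell\cdot k\log^2k)$ bits. A vertex runs the tests of all levels. As in
the warm-up, it also checks agreement on $\ell$, and that $R_0=V$ and
$R_\ell\subseteq A$. If all vertices accept, then $V\esc A$ by
Lemma~\ref{lem:level}(a) and transitivity.
\end{proof}

\subsection{From Rooted to Global Connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every label contains a list of $k$ distinct identifiers, and neighbors check that
their lists agree. Let $A$ be the set of vertices whose identifiers are listed. We
certify three conditions:
\begin{enumerate}[(G1)]
\item Every vertex has out-degree at least $k$.
\item $V\esc A$ holds both in $G$ and in the reverse of $G$.
\item For all distinct $a,b\in A$, there is an arc $(a,b)$ or there are $k$
internally disjoint paths from $a$ to $b$.
\end{enumerate}
By Menger's theorem, a $k$-connected graph satisfies these conditions for any set $A$
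of $k$ vertices. Conversely, (G1) gives $n>k$. Let $F$ be a fault set and
$u,v\notin F$. By (G2), in $G\setminus F$ the vertex $u$ reaches some $a\in A$, and
$v$ is reached from some $b\in A$. By (G3), $a$ reaches $b$ in $G\setminus F$. So $G$
is $k$-connected.

Condition (G1) needs no labels, and (G2) is certified by Theorem~\ref{thm:rooted}.
For (G3), we mark the paths from $a$ to $b$ by tokens whose name is the pair of
positions of $a$ and $b$ in the list. For this name, only $b$ is absorbing. The
vertex $a$ checks that $b$ is an out-neighbor, or that it emits $k$ initial tokens.
Every vertex other than $b$ checks that it receives at most one token, and forwards
exactly as many as it receives. By Observation~\ref{obs:walk}, the $k$ walks end at
$b$ and are internally disjoint. Each vertex stores $O(k^2)$ of these tokens. With
identifiers as pointers, the entire label has $O(k^2\log n)$ bits.

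For undirected graphs, we shorten these pointers. Every $k$-connected graph has a
$k$-connected spanning subgraph that is a union of $k$ forests \cite{NI92,CKT93}.
Root the forests and let each vertex own the edges to its at most $k$ parents, whose
identifiers it lists once. Choose the paths of (G3) in this subgraph, and store each
token, with its direction, at the owner of its edge. Both endpoints still see the
token, so the tests are unchanged. For the pair $(a,b)$, the vertices $a$ and $b$
store at most $k$ tokens, and any other vertex stores at most two. Thus (G3) costs
$O(k\log n+k^2\log k)$ bits.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The hard instances ask whether a union of two perfect matchings is a single cycle, a
problem studied in communication complexity by Raz and Spieker \cite{RS95}. Here each
vertex sees only one variable edge, which permits a direct count.

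\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=2N+k-1$, so that $N\ge k$ and $n\le3N$. Fix identifiers for the vertices
$u_1,\dots,u_N$, $w_1,\dots,w_N$ and a set $Z$ of $k-1$ further vertices. For a
permutation $\pi$ of $\{1,\dots,N\}$ without fixed points, the graph $G_\pi$ has the
edges $u_iw_i$ and $w_iu_{\pi(i)}$ for all $i$, and each vertex of $Z$ is adjacent to
all other vertices. This graph is connected. A fault set other than $Z$ leaves a
vertex of $Z$, and the components of $G_\pi\setminus Z$ correspond to the cycles of
$\pi$. So $G_\pi$ is $k$-connected iff $\pi$ is a single cycle.

Suppose the labels have at most $b$ bits. There are fewer than $2^{(b+1)n}$
labelings. Hence one labeling is accepted on $G_\pi$ for all $\pi$ in a set $\Pi$ of
at least $(N-1)!/2^{(b+1)n}$ single cycles. Define an $N\times N$ matrix $B$ by
$B_{ij}=1$ if $\pi(i)=j$ for some $\pi\in\Pi$, and $B_{ij}=0$ otherwise. Its diagonal
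is zero.

Let $\rho$ be any permutation with $B_{i,\rho(i)}=1$ for all $i$, and put the same
labeling on $G_\rho$. The vertices $w_i$ and $u_{\rho(i)}$ have the views that they
have in $G_\pi$, for any $\pi\in\Pi$ with $\pi(i)=\rho(i)$. The views of the vertices
in $Z$ do not depend on the permutation. So all vertices accept, and by soundness
$\rho$ is a single cycle.

All single cycles have the same sign, so there is no cancellation in the determinant
of $B$. By Hadamard's inequality,
\[
\frac{(N-1)!}{2^{(b+1)n}}\ \le\ |\Pi|\ \le\ \operatorname{per}B\ =\ |\det B|\ \le\ N^{N/2}.
\]
Therefore $(b+1)\cdot3N\ge\frac N2\log_2N-O(N)$, and $b\ge\frac16\log_2n-O(1)$.
\end{proof}

\paragraph{Larger Verification Radius.}
For fixed $k$, the bound $\Omega(\log n)$ persists if each vertex sees the labeled
subgraph induced by its ball of any fixed radius $d$. Replace each pair $u_i,w_i$ by
a chain of $2d+3$ cliques of size $k-1$, with consecutive cliques completely joined.
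Join $Z$ only to the middle clique of each chain. The $i$-th \emph{link} completely
joins the last clique of chain $i$ to the first clique of chain $\pi(i)$.

If $\pi$ is a single cycle, the cliques form a ring, which is $2(k-1)$-connected, and
each vertex of $Z$ has at least $k$ neighbors in it. So the graph is $k$-connected.
Otherwise, $Z$ is a cut. Different links are at distance more than $2d$, so each view
depends on at most one link. The count above now applies with $n=O(kdN)$.

\begin{thebibliography}{PPP24}
\small
\bibitem[AH98]{AH98} R.~Aharoni and R.~Holzman. Fractional kernels in digraphs.
\emph{J. Combin. Theory Ser. B}, 1998.
\bibitem[BFP24]{BFP24} N.~Bousquet, L.~Feuilloley and T.~Pierron. Local certification
of graph decompositions and applications to minor-free classes. \emph{J. Parallel
Distrib. Comput.}, 2024.
\bibitem[CK08]{CK08} J.~Chuzhoy and S.~Khanna. Algorithms for single-source vertex
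connectivity. \emph{FOCS}, 2008.
\bibitem[CKT93]{CKT93} J.~Cheriyan, M.-Y.~Kao and R.~Thurimella. Scan-first search
and sparse certificates: an improved parallel algorithm for $k$-vertex connectivity.
\emph{SIAM J. Comput.}, 1993.
\bibitem[CLT26]{CLT26} Y.-J.~Chang, Y.-X.~Lee and M.-T.~Tsai. Local certification of
vertex and edge connectivity. arXiv:2607.13677, 2026.
\bibitem[CLY06]{CLY06} S.~Curran, O.~Lee and X.~Yu. Finding four independent trees.
\emph{SIAM J. Comput.}, 2006.
\bibitem[DP20]{DP20} R.~Duan and S.~Pettie. Connectivity oracles for graphs subject
to vertex failures. \emph{SIAM J. Comput.}, 2020.
\bibitem[Eve75]{Eve75} S.~Even. An algorithm for determining whether the connectivity
of a graph is at least $k$. \emph{SIAM J. Comput.}, 1975.
\bibitem[GS16]{GS16} M.~G\"o\"os and J.~Suomela. Locally checkable proofs in
distributed computing. \emph{Theory of Computing}, 2016.
\bibitem[Huc95]{Huc95} A.~Huck. Disproof of a conjecture about independent branchings
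in $k$-connected directed graphs. \emph{J. Graph Theory}, 1995.
\bibitem[JM23]{JM23} Y.~Jiang and S.~Mukhopadhyay. Finding a small vertex cut on
distributed networks. \emph{STOC}, 2023. arXiv:2302.11651.
\bibitem[KKP10]{KKP10} A.~Korman, S.~Kutten and D.~Peleg. Proof labeling schemes.
\emph{Distributed Computing}, 2010.
\bibitem[LPS25]{LPS25} Y.~Long, S.~Pettie and T.~Saranurak. Connectivity labeling
schemes for edge and vertex faults via expander hierarchies. \emph{SODA}, 2025.
\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding
a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 1992.
\bibitem[PP22]{PP22} M.~Parter and A.~Petruschka. \~Optimal dual vertex failure
connectivity labels. \emph{DISC}, 2022. arXiv:2208.10168.
\bibitem[PPP24]{PPP24} M.~Parter, A.~Petruschka and S.~Pettie. Connectivity labeling
and routing with multiple vertex failures. \emph{STOC}, 2024.
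\bibitem[RS95]{RS95} R.~Raz and B.~Spieker. On the ``log rank''-conjecture in
communication complexity. \emph{Combinatorica}, 1995.
\bibitem[ZI89]{ZI89} A.~Zehavi and A.~Itai. Three tree-paths. \emph{J. Graph Theory},
1989.
\end{thebibliography}

\end{document}
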